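\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\la}{\lambda}
\newcommand{\II}[1]{\llbracket #1 \rrbracket}

\title{Landscape isometries from Burke's theorem}
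\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne proved that directed landscape distances from $k$ points at one time to all points at a later time are last passage values across $k$ locally Brownian lines. We give a short proof of this theorem. The only facts about the landscape that enter are the convergence of Brownian last passage percolation and a shape bound; we need neither the Brownian Gibbs property nor coalescence of geodesics. Using Burke's theorem, we approximate the $k$ lines by processes whose Wiener densities can only increase when the lines are lifted and pulled apart. A density with this property obeys a universal bound, which passes to the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

An \textbf{environment} is a finite list $f=(f_1,f_2,\dots)$ of continuous functions on $\R$, called lines and drawn with $f_1$ on top. A \textbf{path} from $(x,n)$ to $(y,m)$, where $m\le n$, is a sequence
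$$
x=t_n\le t_{n-1}\le\dots\le t_{m-1}=y.
$$
It occupies line $j$ during $[t_j,t_{j-1}]$, its \textbf{jump times} are $t_m,\dots,t_{n-1}$, and its \textbf{length} is $\sum_{j=m}^n [f_j(t_{j-1})-f_j(t_j)]$. The greatest length of such a path is the \textbf{last passage value} $f[(x,n)\to(y,m)]$, and maximizers are called \textbf{geodesics}. For independent Brownian lines, these values converge under rescaling to the directed landscape $\cL(x,s;y,t)$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV}.

The number of lines goes to infinity in this limit. Dauvergne \cite{D} found that, up to absolute continuity, $k$ lines are nevertheless enough to describe $\cL$ from $k$ starting points. Below, Brownian motions are two-sided and have variance $2$ unless we say otherwise, and $X\ll Y$ means that the law of $X$ is absolutely continuous with respect to that of $Y$.

\begin{theorem}[{\cite[Theorem 1.1]{D}}]
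\label{T:comparison}
Fix $s<t$, $b>0$ and real numbers $x_1<\dots<x_k$, and let $B$ consist of $k$ independent Brownian motions. As functions of $(i,y)\in\II{1,k}\times[-b,b]$,
$$
\cL(x_i,s;y,t)-\cL(x_i,s;-b,t)\ \ll\ B[(-b-1,i)\to(y,1)]-B[(-b-1,i)\to(-b,1)].
$$
\end{theorem}

Behind this comparison is an exact representation, Theorem \ref{T:main} below, which is the main result of \cite{D}. The purpose of this paper is to give a simpler proof of that result. We also shorten the deduction of Theorem \ref{T:comparison}.

\subsection{The extended Airy sheet and the isometry}

Write $\R^\ell_\le$ for the set of nondecreasing vectors in $\R^\ell$, and $y^\ell=(y,\dots,y)$. Take $\bx,\by\in\R^\ell_\le$ and $i_1\le\dots\le i_\ell$. Paths $t^1,\dots,t^\ell$, with $t^r$ going from $(x_r,i_r)$ to $(y_r,1)$, are \textbf{disjoint} if
\begin{equation}
\label{E:disjoint}
t^r_{j-1}\le t^{r+1}_j\qquad\text{for } r<\ell,\ j\in\II{1,i_r}.
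\end{equation}
Thus each path has left a line by the time the next one reaches it. This is the usual notion of disjointness, written in terms of jump times. The \textbf{multi-point last passage value} is the greatest total length of disjoint paths with the given endpoints. We denote it by $f[(\bx,n)\to(\by,1)]$ when all paths start on line $n$, and by $f[(z,I)\to(\by,1)]$ when they start at time $z$ on the lines of a set $I=\{i_1<\dots<i_\ell\}$. We also put
\begin{equation}
\label{E:from-infty}
f[(-\infty,I)\to(\by,1)]=\lim_{z\to-\infty}\Big(f[(z,I)\to(\by,1)]+\sum_{i\in I}f_i(z)\Big).
\end{equation}

The corresponding quantity in the landscape, introduced by Dauvergne and Zhang \cite{DZ}, is the \textbf{extended Airy sheet} $\cS(\bx,\by)=\cL(\bx,0;\by,1)$. This is the greatest total $\cL$-length of paths from $(x_r,0)$ to $(y_r,1)$ that avoid each other at times in $(0,1)$. For $x_1<\dots<x_k$ let $\bx^I=(x_i:i\in I)$, and define a $k$-line environment $W_\bx\cL$ by
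\begin{equation}
\label{E:W-def}
\sum_{i=1}^\ell W_\bx\cL_i(y)=\cS(\bx^{\II{1,\ell}},y^\ell),\qquad \ell\in\II{1,k},\ y\in\R.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{D}}]
\label{T:main}
Write $F=W_\bx\cL$. Almost surely, parts 1 and 3 below hold simultaneously for all $k$ and all $x_1<\dots<x_k$. Part 2 holds for every such $\bx$.
\begin{enumerate}
\item (Asymptotics and stability) For each $i$, $(F_i(z)+z^2)/z\to2x_i$ as $z\to\pm\infty$. For each $y_0\in\R$ there is a random integer $Z_0<y_0$ such that
$$
F[(-\infty,I)\to(\by,1)]=F[(z,I)\to(\by,1)]+\sum_{i\in I}F_i(z)
$$
whenever $I\subset\II{1,k}$, $z\le Z_0$, $\by\in\R^{|I|}_\le$ and $y_1\ge y_0$.
\item (Locally Brownian) If $B$ is a $k$-dimensional Brownian motion independent of $\cL$ with $B(0)=0$, then for all $a<b$,
$$
(F(0),F|_{[a,b]}-F(0))\ll(F(0),B|_{[a,b]}).
$$
\item (Isometry) $F[(-\infty,I)\to(\by,1)]=\cL(\bx^I,0;\by,1)$ for all $I\subset\II{1,k}$ and $\by\in\R^{|I|}_\le$.
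\end{enumerate}
\end{theorem}

The proof in \cite{D}, which is the only one we know of, takes place in the Airy line ensemble. It starts from the description of $\cS$ by infinite parabolic paths in \cite{DZ}, and uses uniqueness, coalescence and disjointness results for the optimal paths to reduce to finitely many Airy lines. It then applies ergodicity of the Airy process, the Brownian Gibbs property \cite{CH}, Pitman's $2M-X$ theorem, and an absolute continuity lemma of Ganguly and Hegde \cite{GH}. The proof below has none of these steps.

\subsection{Monotone densities}

Call an environment $h$ \textbf{dominant} if $h_1\ge h_2\ge\dots\ge0$. We work with random environments whose Wiener density does not decrease when a compactly supported dominant $h$ is added. For such an environment, the density at $f$ is at most the density anywhere in a large tube around a shift of $f$. Since the density integrates to $1$, it is bounded in terms of the size of $f$ alone (Proposition \ref{P:bound}).

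To produce these environments, we place $k$ Brownian lines of large drift beneath the $n$ lines of Brownian last passage percolation, and move them to the top with Pitman transforms. This preserves last passage values and, by Burke's theorem, Wiener measure. We then tilt the law of the added lines so that they have sharp peaks at the $k$ starting points. The key observation is that the tilt is a monotone function of the transformed environment (Propositions \ref{P:sort} and \ref{P:approx}). The top $k$ lines converge to $W_\bx\cL$, and parts 2 and 3 of Theorem \ref{T:main} both follow from this one approximation.

\begin{remark}
\begin{enumerate}
\item Beyond textbook probability, we quote three results: Burke's theorem (Theorem \ref{T:burke}), and the convergence theorem and shape bound of \cite{DZ} (Theorems \ref{T:convergence} and \ref{T:shape}). The last two also underlie \cite{D}. Their proofs involve the Airy line ensemble, but we use only their statements. Dauvergne and Syed \cite{DS} have given another proof of the convergence theorem.

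\item The argument gives a quantitative form of part 2. Let $|f|_a=\max\{|f_i(s)|:i\in\II{1,k},|s|\le a\}$, and let $\nu_b$ be $k$-dimensional Wiener measure on $[-b,b]$ with a Lebesgue distributed value at $0$. For all $M\ge1$ and Borel sets $A$,
\begin{equation}
\label{E:quant}
\p\big(F|_{[-b,b]}\in A,\ |F|_{b+2}<M\big)\le e^{CM^2}\nu_b(A),
\end{equation}
where $C$ depends on $k$ and $b$ but not on $\bx$. For $k=1$ much sharper bounds are known \cite{D-wiener}.

\item Several ingredients are borrowed. The Pitman isometry goes back to \cite{NY,BBO,DOV}. Two-sided transforms, their inversion by reflection, and their use with Burke's theorem to sort Brownian lines by drift are developed by Dauvergne and Vir\'ag \cite{DV}, who prove the analogue of Theorem \ref{T:main} for Busemann functions. Thus Lemma \ref{L:pitman} is known, and Proposition \ref{P:sort}(i) is a two-sided version of \cite[Proposition 2.6]{D}; we prove both from scratch. Stationary models were used to study local Brownian behaviour in \cite{CP,BBS}, and tilting their boundary data is a known device, see \cite{EJS}. Resampling by bridges and separating lines with a piecewise linear shift are familiar from line ensembles \cite{CH,D-wiener}. What we have not found elsewhere is the monotonicity of the tilted density, and its use in place of a Gibbs property.
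\end{enumerate}
\end{remark}

\section{Last passage across finitely many lines}

\subsection{Basics}

Abbreviate \eqref{E:from-infty} to $f[I\to\by]$, and write $f[I\to\by]_z$ for the expression under the limit. Let $\Pi(I,\by)$ be the set of real arrays $t=(t^r_j:1\le r\le\ell,\ 0\le j<i_r)$ such that
\begin{equation}
\label{E:array}
t^r_0=y_r,\qquad t^r_j\le t^r_{j-1},\qquad t^r_{j-1}\le t^{r+1}_j,
\end{equation}
where each inequality is imposed when both of its sides are defined. With $\Delta_jf=f_{j+1}-f_j$, set
\begin{equation}
\label{E:length}
\|t\|_f=\sum_{r=1}^\ell\Big(f_1(y_r)+\sum_{j=1}^{i_r-1}\Delta_jf(t^r_j)\Big).
\end{equation}
Regrouping the terms in the length of a path shows that $f[I\to\by]_z$ is the maximum of $\|t\|_f$ over arrays with all entries at least $z$. Hence $f[I\to\by]$ is the supremum of $\|t\|_f$ over all of $\Pi(I,\by)$.

When $\by=y^\ell$, the constraints force $t^r_j=y$ for $j<r$, so that
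\begin{equation}
\label{E:pinned}
\|t\|_f=\sum_{i=1}^\ell f_i(y)+\sum_{r=1}^\ell\sum_{j=r}^{i_r-1}\Delta_jf(t^r_j).
\end{equation}
In particular, with $I_\ell=\II{1,\ell-1}\cup\{\ell+1\}$,
\begin{equation}
\label{E:read-off}
f[\II{1,\ell}\to y^\ell]=\sum_{i=1}^\ell f_i(y),\qquad
f[I_\ell\to y^\ell]=\sum_{i=1}^\ell f_i(y)+\sup_{s\le y}\Delta_\ell f(s).
\end{equation}

\begin{lemma}
\label{L:stable}
Suppose that $\Delta_jf(s)\to-\infty$ as $s\to-\infty$, for every $j$. Then for each $y_0$ there is an integer $Z_0<y_0$ such that $f[I\to\by]=f[I\to\by]_z$ for all $I$, all $z\le Z_0$ and all $\by$ with $y_1\ge y_0$.
\end{lemma}

\begin{proof}
By the hypothesis, $\|\cdot\|_f$ attains its maximum on $\Pi(I,y_0^\ell)$ at some array $t^*$. For $t\in\Pi(I,\by)$, the entrywise minimum $t\wedge t^*$ lies in $\Pi(I,y_0^\ell)$ and the maximum $t\vee t^*$ lies in $\Pi(I,\by)$. By \eqref{E:length},
$$
\|t\vee t^*\|_f-\|t\|_f=\|t^*\|_f-\|t\wedge t^*\|_f\ge0.
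$$
So it is enough to take $Z_0$ below every entry of $t^*$, for each of the finitely many sets $I$.
\end{proof}

The second formula in \eqref{E:read-off} says that last passage values control the gain from a jump in the distant past. This lets us pass isometries to the limit.

\begin{lemma}
\label{L:closed}
Let $f^n$ be $k$-line environments such that, for every nonempty $I\subset\II{1,k}$, the functions $f^n[I\to\cdot\,]$ converge locally uniformly to a real-valued function $H_I$. Suppose that
\begin{equation}
\label{E:D}
D_j(z):=H_{I_j}(z^j)-H_{\II{1,j}}(z^j)\to-\infty\quad\text{as }z\to-\infty,\qquad j\in\II{1,k-1}.
\end{equation}
Then $f^n$ converges locally uniformly to the environment $f$ given by $\sum_{i\le\ell}f_i(y)=H_{\II{1,\ell}}(y^\ell)$, and $f[I\to\by]=H_I(\by)$ for all $I$ and $\by$.
\end{lemma}

\begin{proof}
By \eqref{E:read-off}, $f^n\to f$ locally uniformly and $\sup_{s\le z}\Delta_jf^n(s)\to D_j(z)$ for every $z$. Fix $I$ and $\by$. Taking $z=y_\ell$ shows that every term of $\|t\|_{f^n}$ in \eqref{E:length} is bounded above, uniformly in $t\in\Pi(I,\by)$ and large $n$. So there is a constant $C$ such that for all $z\le y_1$,
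$$
\limsup_{n\to\infty}\ \sup\{\|t\|_{f^n}:t\in\Pi(I,\by)\text{ has an entry below }z\}\le C+\max_jD_j(z).
$$
For all sufficiently negative $z$ the right side is less than $H_I(\by)$, and therefore
$$
H_I(\by)=\lim_{n\to\infty}f^n[I\to\by]_z=f[I\to\by]_z.
$$
Now let $z\to-\infty$.
\end{proof}

\subsection{Two-sided Pitman transforms}

For $\la\in\R^m$, let $\cC_\la$ be the set of $m$-line environments with $f(s)/s\to\la$ as $|s|\to\infty$. Let $\sigma_j$ exchange coordinates $j$ and $j+1$, and let $Rf(s)=f(-s)$. If $f\in\cC_\la$ and $\la_j<\la_{j+1}$, the \textbf{Pitman transform} $P_jf\in\cC_{\sigma_j\la}$ is obtained by replacing $(f_j,f_{j+1})$ with
$$
(f_j+L,\ f_{j+1}-L),\qquad\text{where}\quad L(y)=\max_{s\le y}\Delta_jf(s).
$$

\begin{lemma}
\label{L:pitman}
Suppose that $\la_j<\la_{j+1}$.
\begin{enumerate}[label=(\roman*),nosep]
\item $P_j:\cC_\la\to\cC_{\sigma_j\la}$ is a bijection with inverse $RP_jR$.
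\item Let $j\notin I$, and let $I'$ be $I$ with the element $j+1$, if present, changed to $j$. Then $P_jf[I'\to\by]=f[I\to\by]$ for all $f\in\cC_\la$ and all $\by$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\Delta_jf$, so that $\Delta_jP_jf=d-2L$. For $u\le v$ we have
\begin{equation}
\label{E:key}
\max_{[u,v]}(d-2L)=\max_{[u,v]}d-L(u)-L(v).
\end{equation}
This is clear if $L(u)=L(v)$. Otherwise $\max_{[u,v]}d=L(v)$, while $d-2L\le-L(u)$ on $[u,v]$, with equality at the first time in $[u,v]$ when $d$ reaches $L(u)$.

Letting $v\to\infty$ in \eqref{E:key} gives $\max_{[u,\infty)}(d-2L)=-L(u)$, which says that $P_jRP_jf=Rf$. This identity, used on $\cC_\la$ and on $\cC_{-\sigma_j\la}$, proves (i).

For (ii), fix all entries of the array except the times $t^r_j$, and optimize over these. Only the paths that start below line $j$ are involved; number them $1,\dots,p$. Put $a_r=t^r_{j+1}$, $b_r=t^r_{j-1}$, $b_0=-\infty$ and $a_{p+1}=\infty$. By \eqref{E:array}, the times $t^r_j$ range independently over the intervals $J_r=[a_r\vee b_{r-1},\,b_r\wedge a_{r+1}]$. If $j+1\notin I$, the best possible contribution of lines $j$ and $j+1$ to \eqref{E:length} is therefore
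\begin{equation}
\label{E:two-lines}
\sum_{r=1}^p\Big(f_j(b_r)-f_{j+1}(a_r)+\max_{J_r}d\Big).
\end{equation}
By \eqref{E:key}, applying $P_j$ changes this by
$$
\sum_{r=1}^p\big(L(b_r)+L(a_r)-L(a_r\vee b_{r-1})-L(b_r\wedge a_{r+1})\big).
$$
This sum vanishes, because $b_r\vee a_{r+1}$ and $b_r\wedge a_{r+1}$ are $b_r$ and $a_{r+1}$ in some order.

If $j+1\in I$, then $J_1=(-\infty,b_1\wedge a_2]$ and the first summand of \eqref{E:two-lines} becomes $f_j(b_1)+L(b_1\wedge a_2)$. In $P_jf[I'\to\by]$ the first path starts on line $j$ and contributes $f_j(b_1)+L(b_1)$. The change in this summand is $L(b_1)-L(b_1\wedge a_2)$, exactly as before. Since $J_1$ is never empty, the fixed entries have the same admissible values for $I$ and for $I'$, and (ii) follows.
\end{proof}

Now let $\la\in\R^{n+k}$ be such that each of the first $n$ coordinates is smaller than each of the last $k$. Call the corresponding lines \textbf{slow} and \textbf{fast}; these labels move with the slopes under Pitman transforms. Define
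$$
Q=Q_k\cdots Q_1,\qquad Q_j=P_jP_{j+1}\cdots P_{n+j-1}.
$$
The map $Q_j$ lifts the $j$th fast line over all the slow lines. By Lemma \ref{L:pitman}(i), $Q$ is a bijection from $\cC_\la$ to $\cC_{\la'}$, where $\la'=(\la_{n+1},\dots,\la_{n+k},\la_1,\dots,\la_n)$.

\begin{prop}
\label{P:sort}
Let $f\in\cC_\la$.
\begin{enumerate}[label=(\roman*),nosep]
\item $Qf[I\to\by]=f[n+I\to\by]$ for all $I\subset\II{1,k}$ and all $\by$.
\item Let $h$ be a dominant $(n+k)$-line environment vanishing off $[-T,T]$, and define $e$ by $Q(f+e)=Qf+h$. Then $e(T)=0$, and $e_{n+j}+\dots+e_{n+k}\ge0$ on $\R$ for every $j\in\II{1,k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Each factor of $Q$ lifts a fast line over a slow line, and in (i) no path starts on a slow line. So Lemma \ref{L:pitman}(ii) applies at every step, giving (i).

By Lemma \ref{L:pitman}(i), the value $Q^{-1}g(T)$ depends only on $g|_{[T,\infty)}$, so $e(T)=0$. The same lemma shows that $RQf$ is carried to $Rf$ by the factors of $Q$ in reverse order. Each of these steps lifts a reflected slow line over a reflected fast line. We may therefore apply Lemma \ref{L:pitman}(ii) with one path starting on each reflected slow line. With \eqref{E:read-off}, this gives
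\begin{equation}
\label{E:reverse}
\sum_{i=1}^nf_i(y)=RQf\big[\II{k+1,k+n}\to(-y)^n\big].
\end{equation}
Replace $f$ by $f+e$ here. On the right, the length of each array $t$ changes by $\|t\|_{Rh}$, which is at most $h_1(y)+\dots+h_n(y)$ by \eqref{E:pinned} and dominance. Hence $\sum_{i\le n}e_i\le\sum_{i\le n}h_i$. Since $Q$ preserves the sum of all lines,
$$
\sum_{i>n}e_i\ge\sum_{i>n}h_i\ge0.
$$
This is the case $j=1$. For general $j$, note that $Q_{j-1}\cdots Q_1$ does not alter lines $n+j,\dots,n+k$. The remaining product $Q_k\cdots Q_j$ acts on lines $j,\dots,n+k$ as the map $Q$ for $n$ slow and $k-j+1$ fast lines. Apply the case already proved to this map and to $(h_j,\dots,h_{n+k})$.
\end{proof}

\subsection{Brownian motion and monotone laws}

The Brownian version of Burke's theorem is due to Harrison and Williams \cite{HW} and O'Connell and Yor \cite{OY}. See \cite[Section 2.1]{DV} for the following formulation.

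\begin{theorem}
\label{T:burke}
If $B$ is a pair of independent Brownian motions with drifts $\la_1<\la_2$, then $P_1B-P_1B(0)$ is a pair of independent Brownian motions with drifts $\la_2,\la_1$.
\end{theorem}

We need to keep track of heights as well as increments. Let $\mu_\la$ be the $\sigma$-finite law of $c+B$, where $B$ is an $m$-dimensional Brownian motion with drift $\la$ and $c$ is distributed according to Lebesgue measure on $\R^m$. This measure is carried by $\cC_\la$ and is a product over lines. By translation invariance of Lebesgue measure, the value of a line at any fixed time and its increments have the product of Lebesgue and Wiener measure as their joint law. For the same reason, Theorem \ref{T:burke} and the identity $P_j(c+B)=\sigma_jc+P_jB$ show that $P_j$ sends $\mu_\la$ to $\mu_{\sigma_j\la}$ when $\la_j<\la_{j+1}$. Consequently,
\begin{equation}
\label{E:preserve}
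Q\text{ sends }\mu_\la\text{ to }\mu_{\la'}.
\end{equation}

\begin{definition}
A random environment is \textbf{$T$-monotone} if its law has a density $\rho$ with respect to some $\mu_\la$ such that $\rho(f+h)\ge\rho(f)$ for every $f$ and every dominant $h$ vanishing off $[-T,T]$.
\end{definition}

This property persists if we decrease $T$ or add constants to the lines. The next proposition is the main step of the proof.

\begin{prop}
\label{P:approx}
Let $n\ge k$ and $z_1<\dots<z_k<-T<0$, and let $B$ consist of $n$ independent Brownian motions with a common drift $\alpha\le0$. On an extension of the probability space there are $T$-monotone $k$-line environments $G^N$, $N\in\N$, such that almost surely
$$
G^N[I\to\by]\to B[(\bz^I,n)\to(\by,1)]\qquad\text{as }N\to\infty,
$$
uniformly over $I\subset\II{1,k}$ and $\by\in\R^{|I|}_\le$ with entries in $[-T,T]$.
\end{prop}

\begin{proof}
Adding constants to the lines of $B$ does not affect the limit, so we may assume that $B(T)$ has the standard Gaussian density $\varphi$ and is independent of the increments of $B$. Put $z_{k+1}=T$. For $j\in\II{1,k}$, let $u_j$ be the continuous piecewise linear function with $u_j(z_j)=0$ and
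$$
u_j'=3^{j-i}-2\ \text{ on }(z_i,z_{i+1}),\ i\in\II{1,k},\qquad u_j'=3^j-2\ \text{ off }[z_1,T].
$$
The slope on $(z_i,z_{i+1})$ is at least $1$ if $i<j$ and at most $-1$ if $i\ge j$. So
\begin{equation}
\label{E:u}
u_j(s)\le-|s-z_j|\ \text{ for }s\le T,\qquad\text{and also}\qquad(\Delta_ju)'\ge3^{-k}\ \text{ for }j<k.
\end{equation}
Let $\beta_j$ be a driftless Brownian motion with $\beta_j(z_j)=0$, and let $\xi_j$ have density $\frac14e^{-|x|/2}$, all independent of each other and of $B$. Set
$$
X_j=\beta_j+Nu_j+\xi_j/N.
$$
The environment $(B,X)$ lies in $\cC_\la$ almost surely, where $\la_i=\alpha$ for $i\le n$ and $\la_{n+j}=N(3^j-2)>0$. We let $G^N$ be the top $k$ lines of $Q(B,X)$.

\emph{Monotonicity.} We have $X_j(z_j)=\xi_j/N$ and $Nu_j'-\la_{n+j}=-2N\sum_{i=1}^k3^{j-i}\mathbf 1_{(z_i,T)}$. By the Cameron--Martin formula, the density of $(B,X)$ with respect to $\mu_\la$ is
$$
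\Phi(B,X)=c\,\varphi(B(T))\prod_{i=1}^k\exp\bigg(N\sum_{j=1}^k3^{j-i}\big(X_j(z_i)-X_j(T)\big)-\frac N2|X_i(z_i)|\bigg)
$$
for a constant $c>0$. Add to $(B,X)$ a function $e$ as in Proposition \ref{P:sort}(ii). The values at $T$ do not change, so the $i$th exponent grows by at least $N$ times
$$
\sum_{j=1}^k3^{j-i}e_{n+j}(z_i)-\tfrac12|e_{n+i}(z_i)|
=\min_{\pm}\sum_{j=1}^k\big(3^{j-i}\pm\tfrac12\mathbf 1(j=i)\big)e_{n+j}(z_i).
$$
For either sign, the coefficients on the right are positive and increasing in $j$. The sum is thus a positive combination of the quantities $e_{n+j}(z_i)+\dots+e_{n+k}(z_i)$, and is nonnegative. We conclude that
$$
\Phi(Q^{-1}(g+h))\ge\Phi(Q^{-1}g)
$$
for all $g\in\cC_{\la'}$ and all dominant $h$ vanishing off $[-T,T]$. By \eqref{E:preserve}, the function $\Phi\circ Q^{-1}$, extended by $0$ off $\cC_{\la'}$, is the density of $Q(B,X)$ with respect to $\mu_{\la'}$. Taking $h_{k+1}=\dots=h_{k+n}=0$ and integrating out the last $n$ lines shows that $G^N$ is $T$-monotone.

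\emph{Convergence.} By Proposition \ref{P:sort}(i),
$$
G^N[I\to\by]=V_N(\by)+\sum_{i\in I}\frac{\xi_i}{N},\qquad
V_N(\by):=\sup_{t\in\Pi(n+I,\by)}\big(\|t\|_{(B,\beta)}+N\|t\|_{(0,u)}\big).
$$
Let $\delta(t)=\max\{|t^r_j-z_{i_r}|:1\le r\le\ell,\ n\le j<n+i_r\}$. Arrays with $\delta(t)=0$ correspond exactly to disjoint paths from $(\bz^I,n)$ to $(\by,1)$. For these, $\|t\|_{(0,u)}=0$ and $\|t\|_{(B,\beta)}$ is the total length of the paths in $B$. Hence $V_N(\by)\ge V(\by):=B[(\bz^I,n)\to(\by,1)]$. The function $V$ is finite and continuous, being the maximum of a continuous function over a nonempty polytope that varies continuously with $\by$.

For a general array, path $r$ contributes
$$
u_{i_r}(t^r_n)-\sum_{j<i_r}\big(\Delta_ju(t^r_n)-\Delta_ju(t^r_{n+j})\big)
$$
to $\|t\|_{(0,u)}$, so \eqref{E:u} gives $\|t\|_{(0,u)}\le-3^{-k}\delta(t)$. All entries of $t$ lie in $[z_1-\delta(t),T]$, and $B,\beta$ grow at most linearly, so $\|t\|_{(B,\beta)}\le C(1+\delta(t))$ for a random constant $C$. For large $N$, the supremum defining $V_N(\by)$ is therefore attained at an array with $\delta(t)=O(1/N)$, uniformly in $\by$. If $\by^N\to\by$, the corresponding maximizers are bounded, and their limit points are arrays in $\Pi(n+I,\by)$ with $\delta=0$. Thus $\limsup V_N(\by^N)\le V(\by)$. Together with $V_N\ge V$ and the continuity of $V$, this gives uniform convergence.
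\end{proof}

Monotone environments satisfy \eqref{E:quant}, with a constant that does not depend on their law. Recall that $\nu_b$ is the image of $\mu_0$ under restriction to $[-b,b]$.

\begin{prop}
\label{P:bound}
For $k\in\N$ and $b>0$ there is a constant $C$ with the following property. If $G$ is a $(b+2)$-monotone $k$-line environment, then for all $M\ge1$ and Borel sets $A$,
$$
\p\big(G|_{[-b,b]}\in A,\ |G|_{b+2}<M\big)\le e^{CM^2}\nu_b(A).
$$
\end{prop}

\begin{proof}
Let $G$ have law $\rho\,d\mu_\la$. Constants $c$ below depend only on $k$ and $b$. Set
$$
A'=\{f:f|_{[-b,b]}\in A\},\qquad U=\{f:|f|_{b+2}<M\},\qquad V=\{f:|f|_{b+2}<2M\}.
$$
Let $K(f,dg)$ be the kernel that replaces $f$ on $[-b-1,b+1]$ by independent Brownian bridges with the same endpoints. Under $\mu_\la$, the lines on this interval are such bridges given the rest of $f$. Hence the measure $\mu_\la(df)K(f,dg)$ is symmetric in $f$ and $g$. Moreover,
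\begin{equation}
\label{E:kernel}
K(f,V)\ge1/c\ \text{ for }f\in U,\qquad K(g,A')\le e^{cM^2}\nu_b(A)\ \text{ for }g\in V.
\end{equation}
For the first bound, it is enough that each bridge stay within distance $1$ of its chord. For the second, if $p_s$ denotes the Brownian transition density, the restriction $w$ of the bridges to $[-b,b]$ has $\nu_b$-density
$$
\frac{p_1(g(-b-1),w(-b))\,p_1(w(b),g(b+1))}{p_{2b+2}(g(-b-1),g(b+1))}\le e^{cM^2}.
$$

Let $\chi$ equal $1$ on $[-b-1,b+1]$, vanish off $[-b-2,b+2]$, and be linear on the two remaining intervals. Put $h_i=6M(k+1-i)\chi$. If $f\in U$ and $g\in V$ agree off $[-b-1,b+1]$, then $|g_i-f_i|<3M$, so $g+h-f$ is dominant and $\rho(f)\le\rho(g+h)$. By \eqref{E:kernel} and symmetry,
\begin{align*}
\p(G\in A'\cap U)
&\le c\int_{A'\cap U}\mu_\la(df)\int_VK(f,dg)\,\rho(g+h)\\
&\le c\int_V\rho(g+h)K(g,A')\,\mu_\la(dg)
\ \le\ c\,e^{cM^2}\nu_b(A)\int_V\rho(g+h)\,\mu_\la(dg).
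\end{align*}
By the Cameron--Martin formula, the last integral equals
$$
\E\Big[\mathbf 1(G-h\in V)\exp\Big(\frac12\int h'\cdot dG-\frac14\int|h'|^2\Big)\Big].
$$
The drift $\la$ does not appear because $\int h'=0$. Finally, $\int h'\cdot dG$ is a linear combination of the values $G_i(\pm(b+1))$ and $G_i(\pm(b+2))$, with coefficients of size at most $6kM$. It is therefore at most $cM^2$ when $G-h\in V$.
\end{proof}

\section{The isometry in the limit}

\subsection{Preliminaries on the extended Airy sheet}

We need two results of Dauvergne and Zhang.

\begin{theorem}[{\cite[Theorems 1.2, 1.4 and 1.6]{DZ}}]
\label{T:convergence}
Let $B^n$ consist of $n$ independent Brownian motions with drift $-2n^{1/3}$. For $\bx,\by\in\R^\ell_\le$, let
$$
\cS^n(\bx,\by)=B^n[(\bx-n^{1/3}/2,\,n)\to(\by,1)]-\ell n^{2/3},
$$
where the shift is applied to every coordinate of $\bx$. The function $\cS$ is continuous, and $\cS^n\to\cS$ in law, uniformly on compact subsets of $\bigcup_\ell\R^\ell_\le\times\R^\ell_\le$.
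\end{theorem}

The statement in \cite{DZ} is for standard Brownian motions $B$. It takes the above form on setting $B^n_i(s)=n^{1/6}B_i(1+2n^{-1/3}s)-2n^{1/3}s$. The second result is the fixed-time case of \cite[Lemma 6.7]{DZ}, with exponent $1/2$.

\begin{theorem}
\label{T:shape}
For each $\ell$ there is an almost surely finite $C$ such that for all $\bx,\by\in\R^\ell_\le$,
$$
\big|\cS(\bx,\by)+\|\bx-\by\|_2^2\big|\le C(1+\|\bx\|_1+\|\by\|_1)^{1/2}.
$$
\end{theorem}

\subsection{Proof of Theorem \ref{T:main}}

We work on the event of probability one where $\cS$ is continuous and Theorem \ref{T:shape} holds for all $\ell$.

\begin{proof}[Proof of Theorem \ref{T:main}, part 1]
By \eqref{E:W-def} and Theorem \ref{T:shape}, for every $\bx$ we have
$$
F_i(z)=-(z-x_i)^2+o(|z|)\qquad\text{as }|z|\to\infty.
$$
This gives the asymptotics. It also gives $\Delta_jF(z)=2(x_{j+1}-x_j)z+o(|z|)$, so stability follows from Lemma \ref{L:stable}.
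\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, part 3]
For every strictly increasing $\bx$, the functions $H_I=\cS(\bx^I,\cdot)$ satisfy \eqref{E:D}, since Theorem \ref{T:shape} gives $D_j(z)=2(x_{j+1}-x_j)z+o(|z|)$.

First fix $\bx$. By Skorokhod's representation theorem, we may couple $\cS$ and the $B^n$ so that the convergence in Theorem \ref{T:convergence} is almost sure. For large $n$, apply Proposition \ref{P:approx} to $B^n$ with $\bz=\bx-n^{1/3}/2$ and $T=n^{1/4}$. Choose a deterministic $N=N(n)$ for which the uniform error in that proposition exceeds $1/n$ with probability at most $2^{-n}$. Let $F^n$ be $G^N$ with $n^{2/3}$ subtracted from every line. Then $F^n$ is $n^{1/4}$-monotone, and by the Borel--Cantelli lemma, almost surely
$$
F^n[I\to\cdot\,]\to\cS(\bx^I,\cdot)\qquad\text{locally uniformly, for every }I.
$$
Lemma \ref{L:closed} now shows that $F^n\to F$ locally uniformly, and that $F[I\to\by]=\cS(\bx^I,\by)$ for all $I$ and $\by$.

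Thus, almost surely, part 3 holds for every rational $\bx$. On this event, take any strictly increasing $\bx$ and rational vectors $\bx_m\to\bx$. By continuity of $\cS$, the functions $W_{\bx_m}\cL[I\to\cdot\,]=\cS(\bx_m^I,\cdot)$ converge locally uniformly to $\cS(\bx^I,\cdot)$. A second application of Lemma \ref{L:closed} gives part 3 for $\bx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, part 2]
It is enough to treat intervals $[-b,b]$. By Proposition \ref{P:bound}, the environments $F^n$ above satisfy \eqref{E:quant} for all large $n$. Since $F^n\to F$ locally uniformly, Fatou's lemma gives \eqref{E:quant} for $F$ when $A$ is open. The measure $\nu_b$ is finite on bounded sets, hence outer regular, so \eqref{E:quant} holds for all Borel sets $A$.

Letting $M\to\infty$, we see that $\p(F|_{[-b,b]}\in A)=0$ whenever $\nu_b(A)=0$. Therefore $(F(0),F|_{[-b,b]}-F(0))$ has a density $q(v,w)$ with respect to the product of Lebesgue measure and the law of $B|_{[-b,b]}$. If $q_0$ is the density of $F(0)$, then $q(v,w)/q_0(v)$ is a density with respect to the law of $(F(0),B|_{[-b,b]})$.
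\end{proof}

\section{Comparison with Brownian last passage}

We deduce Theorem \ref{T:comparison} by the same reduction as in \cite{D}. It requires a comparison between last passage values across Brownian rectangles of different widths. In \cite{D} this comes from a further RSK isometry and the law of the GUE minors. We argue directly, by compressing time away from the jumps of geodesics. For a $k$-line environment $f$ on $[0,\tau]$, put
$$
g_\tau(f)=\big(f[(0,i)\to(\tau,j)]:1\le j\le i\le k\big).
$$

\begin{lemma}
\label{L:compress}
If $B$ consists of $k$ independent Brownian motions and $\tau>1$, then $g_\tau(B)\ll g_1(B)$.
\end{lemma}

\begin{proof}
Let $E$ be the compact set consisting of $0$, $\tau$ and the jump times of all geodesics for the entries of $g_\tau(B)$. Suppose that a geodesic jumps at $s\in(0,\tau)$. Moving all its jumps at time $s$ together shows that $s$ is a local maximum of some $B_p-B_q$ with $p\ne q$. For fixed $s$ this has probability zero, so $E$ is almost surely Lebesgue null. Hence $E$ lies in the interior, relative to $[0,\tau]$, of a finite union $U\subset[0,\tau]$ of closed intervals with endpoints in $\Q\cup\{\tau\}$ and total length less than $1$. Call this event $\Omega_U$. There are countably many choices of $U$, so it suffices to fix one containing $0$ and $\tau$, and to show that $\p(g_\tau(B)\in A,\,\Omega_U)=0$ whenever $\p(g_1(B)\in A)=0$.

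Let $\psi:[0,\tau]\to[0,1]$ be an increasing piecewise linear bijection with slope $1$ on $U$. Define $B'$ on $[0,1]$ by setting $B'\circ\psi=B$ on $U$ and filling the gaps with independent Brownian bridges. This process differs from Brownian motion only in the variances of its increments across finitely many gaps. So $B'\ll B|_{[0,1]}$, and $\p(g_1(B')\in A)=0$.

On $\Omega_U$, compactness gives a random $\epsilon>0$ such that every path with a jump time outside $U$ is at least $\epsilon$ shorter than a geodesic with the same endpoints. Brownian bridges have full support, so given $B$ there is positive probability that every line of $B'\circ\psi$ is uniformly within $\epsilon/(2k)$ of the same line of $B$. In that case, replacing $B$ by $B'\circ\psi$ changes all path lengths by less than $\epsilon$, and does not change the lengths of paths that jump only in $U$. Hence $g_1(B')=g_\tau(B'\circ\psi)=g_\tau(B)$. So $\p(g_\tau(B)\in A,\,\Omega_U)>0$ would force $\p(g_1(B')\in A)>0$.
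\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comparison}]
For a $k$-line environment $f$ and $z<-b$, define
$$
\Gamma_zf(i,y)=f[(z,i)\to(y,1)]-f[(z,i)\to(-b,1)],\qquad(i,y)\in\II{1,k}\times[-b,b].
$$
With $\gamma=(t-s)^{1/3}$, the function $\cL(\cdot,s;\cdot,t)$ has the law of $\gamma\cS(\cdot/\gamma^2,\cdot/\gamma^2)$ by the definition of the landscape \cite{DOV}, and we identify the two. Let $F=\gamma W_{\bx/\gamma^2}\cL(\cdot/\gamma^2)$. By parts 1 and 3 of Theorem \ref{T:main}, the landscape increments in Theorem \ref{T:comparison} equal $\Gamma_zF$ for all sufficiently negative integers $z$. For each fixed $z$, part 2 and Brownian scaling give $\Gamma_zF\ll\Gamma_zB$.

It remains to check that $\Gamma_zB\ll\Gamma_{-b-1}B$ for $z<-b-1$. Splitting paths at time $-b$ gives
$$
B[(z,i)\to(y,1)]=\max_{j\le i}\big(B[(z,i)\to(-b,j)]+B[(-b,j)\to(y,1)]\big).
$$
So $\Gamma_zB$ is a function, the same for all $z<-b$, of a copy of $g_{-b-z}(B)$ and the independent increments of $B$ on $[-b,b]$. Lemma \ref{L:compress} completes the proof.
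\end{proof}

\end{document}
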